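# Learning to Bid in Combinatorial Auctions Without Knowing your Valuation

Claude

*Autonomous unpublished manuscript*

## Abstract

We study a bidder who takes part repeatedly in $m$ simultaneous auctions without knowing her valuation over bundles. The valuation is monotone submodular, may change arbitrarily over time, and is observed, with noise, only on the bundle she wins. The general-purpose guarantee for this feedback is exponential in $m$. We determine what can be learned in polynomially many rounds.

Let $U(s)$ be the utility of the best fixed bid vector over $T$ rounds when all values are multiplied by $s$. We give a polynomial-time algorithm whose expected utility is at least $\int_0^1U(s)\,ds/s-O(m^{5/2}\sqrt{T\log(m|B|)})$, where $B$ is the set of bids on one item. The rate $\sqrt T$ is optimal. So is the benchmark: whatever the shape of $U$, beating the integral by a constant per round takes exponentially many rounds in the worst case.

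As a consequence, bidders who learn fixed submodular valuations by bidding in simultaneous first-price auctions obtain half of the optimal welfare. This is tight. The price of anarchy for bidders limited to subexponentially many value queries is exactly $1/2$, compared with $1-1/e$ for unrestricted bidders.

## 1 Introduction

The welfare guarantees of simple combinatorial auctions assume that each bidder can find a good response to the market. To do so she must know her value for exponentially many bundles. An advertiser who bids on hundreds of keywords has no such knowledge. Her keywords reach overlapping audiences, so their values do not add up, and she sees only the return on the bundle she actually won.

Feng, Podimata and Syrgkanis [9] showed that for a single item this ignorance costs very little. Their algorithm WIN-EXP has regret $O(\sqrt{T|O|\log|B|})$ with $|B|$ actions and $|O|$ outcomes. With $m$ items, however, the outcomes are the $2^m$ bundles and the actions are the $|B|^m$ bid vectors. Their feedback-graph extension replaces $|O|$ by an independence number, but this is still $\binom{m}{\lfloor m/2\rfloor}$ even if a bundle reveals the values of all its subsets.

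At the other extreme, Daskalakis and Syrgkanis [4] give polynomial-time learning algorithms with constant welfare guarantees. Their bidder knows her valuation, and either answers demand queries about it or holds it as an explicit coverage function. This paper asks *how well a bidder can do in polynomially many rounds, and how much welfare the market retains, when valuations over bundles must be learned by bidding.*

**Our Contributions.** We answer both questions for monotone submodular valuations. Competing with the best fixed bid vector is impossible here, and our first contribution is to identify what takes its place:
$$\Phi=\int_0^1\frac{U(s)}{s}\,ds .$$
Here $U(s)$ is the best fixed-bid utility of a bidder whose values are scaled by $s$. The best bid vector may differ from one scale to the next.

Our second contribution is an algorithm with regret $30\,m^{5/2}\sqrt{T\ln(m|B|)}$ against $\Phi$ (Theorem 4.3). It works for adversarial valuations and arbitrary monotone item auctions, and it runs in polynomial time. It is a cascade of WIN-EXP learners, each of which raises the bid on one item while discounting values by its own factor $s$. The cascade is stopped at a random level, and the learner at that level receives the feedback. We choose the stopping distribution so that this exploration costs nothing relative to $\Phi$. Both the benchmark and the dependence on $T$ are optimal (Theorem 6.1 and Proposition 6.2).

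Our third contribution is a composition theorem for such learners (Theorem 5.2). It gives $1/2$ of the optimal welfare in simultaneous first-price auctions and $1/e$ in all-pay auctions. Using a different comparator at each scale matters: combining a $(1-1/e)$-approximation with the usual smoothness argument gives only $(1-1/e)^2\approx0.40$ for first price.

Finally, we show that $1/2$ is the exact answer (Theorem 6.3). Whenever welfare is noticeably below $1/2$, some bidder can find a profitable deviation with polynomially many value queries. There are outcomes with welfare $1/2+\epsilon$ at which finding one takes exponentially many.

**Related Work.** The paper draws on three lines of research.

*Learning to bid with unknown values.* Weed, Perchet and Rigollet [19] studied second-price auctions, and [9] introduced outcome-based feedback. Cesa-Bianchi et al. [2] determined the regret rates of first-price auctions under several feedback models. The efficient algorithms in these works concern one item, or a small set of outcomes. Our estimator is that of [9].

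*Learning and the price of anarchy.* Exact no-regret play in simultaneous first-price auctions yields $1-1/e$ of the optimal welfare [17], and this is tight for submodular bidders [3]. Daskalakis and Syrgkanis [4] showed that exact no-regret learning in simultaneous second-price auctions is NP-hard, and introduced no-envy learning in its place. Without demand queries, their result covers explicit coverage valuations, with welfare $\frac12(1-1/e)$ in second-price auctions. Our composition argument and the half-value deviation follow the smoothness literature [17].

*Submodular maximization.* For a monotone submodular $f$ and a linear cost $c$, one can efficiently obtain $(1-1/e)f(S)-c(S)$ for every $S$ [16, 8, 10], and refinements are known [12, 5]. These guarantees compare with one set at a time. The geometric discounting in our cascade comes from the distorted greedy method [8, 10], and an online version of the guarantee appears in [11].

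Running one learner per greedy step, and obtaining feedback by playing a prefix, is due to Streeter and Golovin [15]. Exploring in separate rounds leads to $T^{2/3}$ rates in bandit submodular maximization [15, 18]; see [14] for recent work on the cardinality-constrained problem. Our hard valuations use the hidden-set technique of [13, 7]. To our knowledge, the benchmark $\Phi$, the stopping rule and the tight welfare bound are new.

## 2 Learning in Simultaneous Auctions without Knowing your Valuation

There are $m$ items, each sold in its own auction. Bids on an item come from a finite totally ordered set $B$ with $|B|\ge2$. Its least element $\bot$ means staying out.

**Online Learning with Partial Feedback.** In round $t=1,\dots,T$ the environment chooses the following, as a possibly random function of the past:

- a monotone submodular valuation $v_t:2^{[m]}\to[0,1]$ with $v_t(\emptyset)=0$;
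- for each item $j$, a nondecreasing allocation curve $x_{tj}:B\to[0,1]$ and an expected-payment curve $p_{tj}:B\to[0,1]$, both zero at $\bot$.

Without seeing these, the bidder submits $b_t\in B^m$. She wins each item $j$ independently with probability $x_{tj}(b_{tj})$. Competing bids may be correlated across items in any way, because they are part of the environment's choice.

She then observes the curves, as in [9], and the bundle $W_t$ that she won. She also observes one number $y_t\in[0,1]$, whose mean given everything so far is $v_t(W_t)$.

Let $V_t(b)$ be the expected value of the bundle won by $b$. Put $P_t(b)=\sum_jp_{tj}(b_j)$ and $u_t(b)=V_t(b)-P_t(b)$. Define the *utility profile*, the benchmark and the regret by
$$U(s)=\max_{b\in B^m}\mathbb E\sum_{t=1}^T\big(sV_t(b)-P_t(b)\big),\qquad \Phi=\int_0^1\frac{U(s)}s\,ds,\qquad R(T)=\Phi-\mathbb E\sum_{t=1}^Tu_t(b_t).$$
The function $U(s)/s$ is nondecreasing and takes values in $[0,T]$. Using one vector $b$ for all $s\ge1/e$, and staying out for smaller $s$, gives the first of the inequalities
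$$\max_b\ \mathbb E\sum_t\Big(\big(1-\tfrac1e\big)V_t(b)-P_t(b)\Big)\ \le\ \Phi\ \le\ U(1).\tag{1}$$
By the second, a bidder with no regret in the ordinary sense also has no regret against $\Phi$.

## 3 Abstraction: Learning to Raise One Bid

A *raise* is a pair $a=(j,\beta)\in A=[m]\times B$. The vector $b\vee a$ is obtained from $b$ by replacing $b_j$ with $\max\{b_j,\beta\}$. We write $p_t(a)=p_{tj}(\beta)$ and $N=|A|=m|B|$.

**Learning with Occasional Feedback.** Fix $s,\gamma\in(0,1]$. In each round a learner is handed a base vector $d_t\in B^m$ and draws a raise $a_t$. The reward of a raise is
$$r_t(a)=sV_t(d_t\vee a)-p_t(a).$$
The learner always sees the curves. With probability $\gamma$, independently of the other choices, the round is *active*. In that case $d_t\vee a_t$ is submitted, and she also sees $W_t$ and $y_t$.

Although there are $2^m$ bundles, this problem has only $2m$ relevant outcomes. The outcome $o_t\in[m]\times\{0,1\}$ of an active round records which item was raised and whether it was won. For $a=(j,\beta)$ put
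$$\Pr\nolimits_t[(j,1)\mid a]=x_{tj}(\max\{d_{tj},\beta\}),\qquad \Pr\nolimits_t[(j,0)\mid a]=1-\Pr\nolimits_t[(j,1)\mid a],$$
and give all other outcomes probability zero. If $a_t$ is drawn from $\pi_t$, put $\Pr_t[o]=\sum_a\pi_t(a)\Pr_t[o\mid a]$.

> **Algorithm 1: RAISE$(s,\gamma,\eta)$**
>
> Let $\pi_1$ be uniform on $A$. In each round $t$:
>
> 1. Draw $a_t\sim\pi_t$.
> 2. For every $a\in A$, compute
> $$\tilde\ell_t(a)=p_t(a)+\mathbb 1\{t\text{ is active}\}\,\frac{s(1-y_t)}{\gamma}\cdot\frac{\Pr_t[o_t\mid a]}{\Pr_t[o_t]}.$$
> 3. Set $\pi_{t+1}(a)\propto\pi_t(a)\exp(-\eta\tilde\ell_t(a))$.

**Bounding the Regret.** Let $\mathbb E_t$ denote expectation given the past, the valuation and curves of round $t$, and $d_t$.

**Lemma 3.1.** *For every $a$, $\mathbb E_t[\tilde\ell_t(a)]=s-r_t(a)$. Moreover,*
$$\sum_a\pi_t(a)\,\mathbb E_t[\tilde\ell_t(a)^2]\le2\,\mathbb E_t[p_t(a_t)]+\frac{4ms^2}{\gamma}.$$

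*Proof.* Condition on an active round with outcome $o=(j,i)$. The items other than $j$ are won independently according to $d_t$, whichever bid was placed on $j$. Hence the conditional mean of $y_t$ is a number $\mu(o)$, and $V_t(d_t\vee a)=\sum_o\Pr_t[o\mid a]\,\mu(o)$ for every $a$.

Since $\pi_t$ has full support, outcomes with $\Pr_t[o]=0$ can be ignored. The second term of $\tilde\ell_t(a)$ therefore has mean
$$s\sum_o\Pr\nolimits_t[o\mid a]\,(1-\mu(o))=s\big(1-V_t(d_t\vee a)\big).$$
This proves the first claim.

The second moment of that term is at most $(s^2/\gamma)\sum_o\Pr_t[o\mid a]/\Pr_t[o]$. Averaging over $a\sim\pi_t$ gives at most $2ms^2/\gamma$. Now use $(x+y)^2\le2x^2+2y^2$ and $p_t(a)^2\le p_t(a)$. ∎

**Theorem 3.2 (Regret of RAISE).** *Let $M\ge s+2ms^2/\gamma$, and suppose that $\eta=\sqrt{\ln N/(MT)}\le1/3$. Then*
$$\rho:=\max_{a\in A}\ \mathbb E\sum_t\big(r_t(a)-r_t(a_t)\big)\le3\sqrt{MT\ln N}.$$

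*Proof.* For nonnegative losses, exponential weights satisfies the standard inequality [1]
$$\sum_t\langle\pi_t,\tilde\ell_t\rangle-\sum_t\tilde\ell_t(a)\le\frac{\ln N}\eta+\frac\eta2\sum_t\langle\pi_t,\tilde\ell_t^{\,2}\rangle .$$
Let $C=\mathbb E\sum_tp_t(a_t)$. By Lemma 3.1,
$$\rho\le\frac{\ln N}\eta+\eta\Big(C+\frac{2ms^2T}\gamma\Big).$$
The raise $(1,\bot)$ has nonnegative reward, and the learner's total expected reward is at most $sT-C$. So $C\le sT+\rho$. It follows that $(1-\eta)\rho\le\ln N/\eta+\eta MT=2\sqrt{MT\ln N}$. ∎

## 4 Beyond a Single Raise: A Cascade of Learners

We now stack copies of RAISE. Set
$$\kappa=\frac{2m}{2m+1},\qquad\theta=\frac{2m-1}{2m+1},\qquad\Gamma_k=1-(1-\kappa)\theta^k,\qquad s_k=\frac{\kappa\theta^k}{\Gamma_k}\qquad(k\ge0).$$
Note that $1-\theta=\kappa/m$ and $1+\theta=2\kappa$. The scales $s_k$ decrease from $s_0=1$ to $0$.

The stopping level is a random integer $K\ge0$ with $\Pr[K\le k]=\Gamma_k$. Its probabilities are $\gamma_0=\kappa$ and $\gamma_k=2\theta^{k-1}/(2m+1)^2$ for $k\ge1$. Direct substitution gives
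$$\Gamma_0s_0=\gamma_0,\qquad\Gamma_ks_k-\big(1-\tfrac1m\big)\Gamma_{k-1}s_{k-1}=\gamma_k\quad(k\ge1).\tag{2}$$
Let $L$ be the least nonnegative integer with $\theta^L\le\sqrt{\ln N/T}$.

> **Algorithm 2: CASCADE**
>
> For each $0\le k<L$, start a copy of RAISE$(s_k,\gamma_k,\eta_k)$ with $\eta_k=\sqrt{\ln N/(10m^3\theta^kT)}$. In each round $t$:
>
> 1. Let $b_t^L=(\bot,\dots,\bot)$.
> 2. For $k=L-1,\dots,0$, hand copy $k$ the base vector $b_t^{k+1}$. Let $a_t^k$ be its raise, and put $b_t^k=b_t^{k+1}\vee a_t^k$.
> 3. Draw an independent copy $K_t$ of $K$, and submit $b_t=b_t^{\min\{K_t,L\}}$.
> 4. Update every copy. The round is active for copy $k$ exactly when $K_t=k$.

The early copies discount values heavily, so they accept only very cheap raises. The last copy uses the true values.

**Bounding the Regret.** The first lemma is the only place where the algorithm uses submodularity.

**Lemma 4.1.** *For all $b,b^*\in B^m$,*
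$$\frac1m\sum_{j=1}^mV_t\big(b\vee(j,b_j^*)\big)\ge\Big(1-\frac1m\Big)V_t(b)+\frac1mV_t(b^*).$$

*Proof.* Take independent uniform variables $\xi_j\in[0,1]$. Let $W=\{j:\xi_j<x_{tj}(b_j)\}$, and define $W^*$ from $b^*$ in the same way. Since the curves are nondecreasing, $b\vee(j,b_j^*)$ wins $W\cup(\{j\}\cap W^*)$. By submodularity and monotonicity,
$$\sum_{j\in W^*}\big(v_t(W\cup\{j\})-v_t(W)\big)\ge v_t(W\cup W^*)-v_t(W)\ge v_t(W^*)-v_t(W).$$
Take expectations and divide by $m$. ∎

The next lemma shows that stopping early loses nothing against $\Phi$.

**Lemma 4.2.** $\displaystyle\sum_{k\ge0}(1-\theta)\theta^k\,\frac{U(s_k)}{s_k}\ge\Phi.$

*Proof.* Let $\psi(z)=zU(1/z)=\max_b\mathbb E\sum_t(V_t(b)-zP_t(b))$. This function is convex, nonincreasing and bounded, and $\Phi=\int_1^\infty\psi(z)z^{-2}dz$. Put $z_k=1/s_k$ and $D_k=\psi(z_k)-\psi(z_{k+1})\ge0$. Summation by parts shows that the left side of the lemma equals
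$$\psi(1)-\sum_{k\ge0}\theta^{k+1}D_k .$$

By convexity, $\psi$ lies below its piecewise linear interpolant at the points $z_k$. Integrating the interpolant against $z^{-2}$ by parts gives
$$\Phi\le\psi(1)-\sum_{k\ge0}\frac{D_k}{z_{k+1}-z_k}\int_{z_k}^{z_{k+1}}\frac{dz}z .$$
Since $1/z$ is convex and $z_k\le\theta^{-k}/\kappa$,
$$\frac1{z_{k+1}-z_k}\int_{z_k}^{z_{k+1}}\frac{dz}z\ \ge\ \frac2{z_k+z_{k+1}}\ \ge\ \frac{2\kappa\theta^{k+1}}{1+\theta}\ =\ \theta^{k+1}.$$
Comparing the two sums proves the lemma. ∎

**Theorem 4.3 (Regret of CASCADE).** *Against every environment of Section 2,*
$$\mathbb E\sum_{t=1}^Tu_t(b_t)\ \ge\ \int_0^1\frac{U(s)}s\,ds-30\,m^{5/2}\sqrt{T\ln(m|B|)}.$$
*The algorithm uses $O(m^2|B|\log(2T))$ arithmetic operations per round.*

*Proof.* We have $s_k\le\theta^k$ and $\gamma_k\ge2\theta^k/(2m+1)^2$. Hence $s_k+2ms_k^2/\gamma_k\le10m^3\theta^k$. For $k<L$ we have $\theta^kT>\sqrt{T\ln N}>\ln N$, so $\eta_k<1/3$. By Theorem 3.2, copy $k$ has regret at most
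$$\rho_k=3\sqrt{10m^3\theta^kT\ln N}.$$

Let $F_k=\mathbb E\sum_tV_t(b_t^k)$ and $C_k=\mathbb E\sum_tp_t(a_t^k)$, so that $F_L=0$. Let $b^*$ attain $U(s_k)$. Apply the regret bound of copy $k$ to each raise $(j,b_j^*)$, and average over $j$. Lemma 4.1 gives
$$s_kF_k-\big(1-\tfrac1m\big)s_kF_{k+1}-C_k\ \ge\ \frac{U(s_k)}m-\rho_k .$$
Multiply by $\Gamma_k$ and sum over $k<L$. By (2), the coefficient of $F_k$ on the left is $\gamma_k$. Also $\Gamma_k/m=(1-\theta)\theta^k/s_k$. Therefore
$$\sum_{k<L}(\gamma_kF_k-\Gamma_kC_k)\ \ge\ \sum_{k<L}(1-\theta)\theta^k\frac{U(s_k)}{s_k}-\sum_{k<L}\rho_k.\tag{3}$$

The left side of (3) is at most the bidder's expected utility. Indeed, her expected value is $\sum_{k<L}\gamma_kF_k$. Every submitted bid other than $\bot$ comes from a raise $a_t^k$ with $k\ge K_t$, so her expected payment is at most $\sum_{k<L}\Gamma_kC_k$.

By Lemma 4.2, the first sum on the right of (3) is at least $\Phi-\theta^LT\ge\Phi-\sqrt{T\ln N}$. Since $1/(1-\sqrt\theta)\le2m+1\le3m$, the second sum is at most $9\sqrt{10}\,m^{5/2}\sqrt{T\ln N}$. The bound follows because $9\sqrt{10}+1<30$.

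Finally, $\theta\le e^{-1/m}$, so there are $L=O(m\log(2T))$ copies. Each uses $O(N)$ operations per round. ∎

**Applications to Learning in Auctions.**

**Example 4.4 (Sponsored search on many keywords).** Let the items be keywords, let $x_{tj}$ be the probability of a click, and let $p_{tj}$ be the expected charge. The theorem applies to any monotone submodular value of the set of clicked keywords. The advertiser needs only her total return, not its attribution to individual keywords.

**Example 4.5 (Second-price auctions).** Let $\tau_{tj}\le1$ be the highest competing bid, and suppose the largest bid in $B$ always wins. By (1), CASCADE earns at least
$$\max_{S\subseteq[m]}\ \mathbb E\sum_t\Big(\big(1-\tfrac1e\big)v_t(S)-\sum_{j\in S}\tau_{tj}\Big)-30\,m^{5/2}\sqrt{T\ln N}.$$
This is the approximate no-envy benchmark that [4] attains for a known, fixed coverage valuation. Here it is attained for unknown, changing submodular valuations. Unlike the algorithm of [4], ours may overbid.

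## 5 Implications for the Price of Anarchy

Now let $n$ bidders have fixed monotone submodular valuations $v_1,\dots,v_n$ with values in $[0,1]$. Their feedback may be noisy, so this includes valuations drawn afresh in each round around a fixed mean. Let $\mathrm{OPT}$ be the optimal welfare.

Given a profile $\boldsymbol\beta\in B^n$, an item auction awards the item to bidder $i$ with probability $X_i(\boldsymbol\beta)$, where $\sum_iX_i\le1$. It charges her $Q_i(\boldsymbol\beta)$ in expectation, and its revenue is $\mathrm{Rev}=\sum_iQ_i$. We assume that the induced curves are as in Section 2, and that different auctions use independent coins.

**Definition 5.1.** An item auction is *$(\lambda,h)$-scale-smooth* if, for every bidder $i$ and every $w\in[0,1]$, there is a measurable map $d:(0,1]\to B$ such that every profile $\boldsymbol\beta$ satisfies
$$\int_0^1\Big(wX_i(d(s),\boldsymbol\beta_{-i})-\frac{Q_i(d(s),\boldsymbol\beta_{-i})}s\Big)ds\ \ge\ \lambda w-\mathrm{Rev}(\boldsymbol\beta)-h.$$

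**Theorem 5.2 (Composition).** *Suppose every item is sold by a $(\lambda,h)$-scale-smooth auction, and every bidder has regret at most $\mathcal R$ against her benchmark $\Phi_i$. Then the expected average welfare is at least*
$$\lambda\,\mathrm{OPT}-mh-n\mathcal R/T.$$

*Proof.* Let $(S_1,\dots,S_n)$ be an optimal allocation. For $j\in S_i$ put $w_j=v_i(S_i\cap[j])-v_i(S_i\cap[j-1])$. These weights sum to $v_i(S_i)$. By submodularity and monotonicity, $v_i(W)\ge\sum_{j\in W\cap S_i}w_j$ for every $W$.

At scale $s$, consider the vector that stays out of the items outside $S_i$ and bids $d_j(s)$ on each $j\in S_i$, where $d_j$ is the map of Definition 5.1 for $w_j$. Use this vector to bound $U_i(s)$ from below, and integrate. Writing $\mathrm{Rev}_{tj}$ for the revenue from item $j$ in round $t$, we get
$$\Phi_i\ \ge\ \mathbb E\sum_t\Big(\lambda v_i(S_i)-\sum_{j\in S_i}(\mathrm{Rev}_{tj}+h)\Big).\tag{4}$$
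Sum over $i$. The sets $S_i$ are disjoint, and welfare equals total utility plus revenue. The theorem follows. ∎

In the examples, $B=\{\bot\}\cup\{0,h,2h,\dots,1\}$ and ties are broken arbitrarily. Let $\tau$ be the highest competing bid, or $0$ if there is none. In both formats $\mathrm{Rev}\ge\tau$.

**Example 5.3 (First price, $\lambda=1/2$).** Let $d(s)$ be $sw/2$ rounded down to the grid. The integrand is nonnegative, and it is at least $w/2$ whenever $sw/2\ge\tau+h$. The integral is therefore at least $w/2-\tau-h$.

**Example 5.4 (All-pay, $\lambda=1/e$).** Stay out for $s\le1/e$, and otherwise bid $w(s-1/e)$ rounded down. This bid wins whenever $w(s-1/e)\ge\tau+h$, so the value term is at least $w(1-1/e)-\tau-h$. The payment term is at most $w\int_{1/e}^1(1-\frac1{es})\,ds=w(1-2/e)$. The difference is $w/e-\tau-h$.

**Corollary 5.5.** *Let $h=1/\lceil\sqrt T\rceil$. If all bidders run CASCADE in simultaneous first-price auctions, the expected average welfare is at least*
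$$\tfrac12\,\mathrm{OPT}-O\Big(nm^{5/2}\sqrt{\log(2mT)/T}\Big).$$
*In all-pay auctions the same holds with $1/e$ in place of $1/2$.*

By (1), the corollary also holds if some of the bidders use ordinary no-regret algorithms instead, with their regret added to the error term.

## 6 Matching Lower Bounds

The proofs for this section are in Appendix A.

Every normalized profile $g=U/T$ is convex and piecewise linear, with $g(0)=0$ and slopes in $[0,1]$. Call any such function, with finitely many pieces, *admissible*. The first result shows that $\Phi$ cannot be improved at any admissible profile.

**Theorem 6.1 (Optimality of the benchmark).** *For every $\epsilon>0$ there are an integer $n$ and a constant $c>0$ with the following property. Let $g$ be admissible, let $m$ be a sufficiently large multiple of $n$, and let $T\le e^{cm}$. There are $m$ second-price auctions with i.i.d. competing bids such that, for every learner, some fixed submodular valuation satisfies*
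$$g(s)-\epsilon s\le\frac{U(s)}T\le g(s)\ \ \text{for all }s,\qquad\text{and}\qquad\frac1T\,\mathbb E\sum_tu_t(b_t)\le\int_0^1\frac{g(s)}s\,ds+\epsilon .$$
*This holds with noiseless feedback and unlimited computation.*

Taking $g(s)=(s-1/e)^+$ shows that the factor $1-1/e$ in Example 4.5 is optimal as well.

**Proposition 6.2 (Optimality of the rate).** *For $m=|B|=2$, every learner has $R(T)\ge\sqrt T/128$ in some environment.*

We turn to welfare. For a distribution $\sigma$ over bid profiles, let $\mathrm{SW}(\sigma)$ be its expected welfare. A bid vector is a *profitable deviation* for a bidder if it earns more against $\sigma$ than she earns under $\sigma$. A coarse correlated equilibrium is a distribution with no profitable deviation. A bidder who must learn her valuation can use only the deviations that she is able to find.

**Theorem 6.3 (The price of anarchy of query-bounded bidders is $1/2$).** *Consider simultaneous first-price auctions with monotone submodular valuations and grid step $h$.*

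*(a) For every $\sigma$, each bidder can compute a random bid vector in polynomial time, from $T$ samples of $\sigma$ and $T$ value queries to her valuation. The expected gains from these deviations sum to at least*
$$\tfrac12\mathrm{OPT}-\mathrm{SW}(\sigma)-mh-30\,nm^{5/2}\sqrt{\ln N/T}.$$

*(b) For every $\epsilon\in(0,1/10)$ there are $n$ and $c>0$ such that the following holds for every sufficiently large multiple $m$ of $n$. On arbitrarily fine grids, there are a distribution $\sigma$ and a random profile of $n$ valuations such that:*

- *$\mathrm{SW}(\sigma)\le(\frac12+\epsilon)\mathrm{OPT}$ for every realization of the valuations;*
- *a bidder who knows $\sigma$ and makes at most $e^{cm}$ value queries to her valuation finds a profitable deviation with probability at most $e^{-cm}$.*

Part (b) concerns outcomes that are stable against every discoverable deviation. It does not assert that CASCADE itself converges to such an outcome.

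## 7 Further Extensions

### 7.1 Other Auction Formats

No item auction, even a randomized one, improves on first price in Theorem 5.2.

**Proposition 7.1.** *An $n$-bidder $(\lambda,h)$-scale-smooth auction has $\lambda\le\frac12+h+o(1)$ as $n\to\infty$.*

*Proof.* Take $w=1$. Each bidder $i$ independently draws $s_i$ with density $1/(ns)$ on $[e^{-n},1]$ and bids $d_i(s_i)$. The integrand in Definition 5.1 is at most $1$, so
$$\mathbb E[s_iX_i-Q_i]\ge\tfrac1n\big(\lambda-\mathbb E[\mathrm{Rev}]-h-e^{-n}\big).$$
Summing over $i$ gives $\lambda\le\mathbb E[\max_is_i]+h+e^{-n}$. Since $\Pr[\max_is_i\le s]=(1+\frac{\ln s}n)^n\to s$, this expectation tends to $1/2$. ∎

### 7.2 Beyond Submodular Valuations

For exact no-regret play, the bound $1-1/e$ extends to fractionally subadditive valuations [17]. No constant bound for learners extends that far. With such valuations, approximating the optimal welfare within a factor $m^{-1/2+\epsilon}$ requires superpolynomially many value queries, for every fixed $\epsilon>0$ [7]. A market of $n$ learners running for $T$ rounds can be simulated with $nT$ value queries, whatever the auction format.

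## 8 Conclusion

For one item, not knowing your value is almost free [9]. For bundles it has a cost, which we determined for submodular valuations. The attainable utility falls from $U(1)$ to $\int_0^1U(s)\,ds/s$, and the welfare guarantee of first-price auctions falls from $1-1/e$ to $1/2$. The $\sqrt T$ rate and the logarithmic dependence on the number of bids survive.

Three questions remain open. We have not determined the best power of $m$ in the regret. Our welfare theorem, unlike our regret theorem, assumes that mean valuations are fixed. Finally, a centralized algorithm can reach $1-1/e$ of the optimal welfare with value queries [6]. Whether some simple auction lets independent learners exceed $1/2$ is unknown, and by Proposition 7.1 a proof would need more than scale-smoothness.

## Appendix A: Omitted Proofs from Section 6

### A.1 The Hard Valuations

Fix $\delta\in(0,e^{-2})$ and an even integer $n\ge2\ln(1/\delta)/\delta$, and let $m=nr$. Define $\varphi(z)=e^{-z}$ on $[0,\delta]$, and continue it along its tangent: $\varphi(z)=e^{-\delta}(1+\delta-z)$ on $[\delta,1]$. For a set $S$ of $r$ items, put
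$$v_S(W)=\min\Big\{1-\delta,\ 1-\varphi\big(\tfrac{|W\cap S|}r\big)\,e^{-|W\setminus S|/r}\Big\},\qquad v_0(W)=\min\big\{1-\delta,\ 1-e^{-|W|/r}\big\}.$$

**Lemma A.1.** *The function $v_S$ is monotone submodular. It satisfies $v_S(S)=1-\delta$ and $v_0(W)\le v_S(W)\le|W|/r$. For fixed $W$ and uniformly random $S$,*
$$\Pr[v_S(W)\ne v_0(W)]\le e^{-\delta r/6}.$$

*Proof.* The two factors in the definition are nonnegative, nonincreasing, convex functions of the counts in two disjoint sets of items. Hence one minus their product has nonnegative, nonincreasing marginals. Truncation at a constant preserves this property.

The stated values follow from $\varphi(1)\le\delta$, from $\varphi(z)\le e^{-z}$, and from the fact that each singleton is worth at most $1/r$.

If $|W|\ge r\ln(1/\delta)$, both functions equal $1-\delta$. Otherwise $|W\cap S|$ is hypergeometric with mean $|W|/n\le\delta r/2$. By the Chernoff bound, which also holds for sampling without replacement, it exceeds $\delta r$ with probability at most $e^{-\delta r/6}$. When it does not, the two functions agree. ∎

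We use the following consequence twice. Run an algorithm on $v_0$, and list at most $q$ sets that include all its queries. This list is independent of $S$. So with probability at least $1-qe^{-\delta r/6}$, the functions $v_S$ and $v_0$ agree on the whole list. On that event the run on $v_S$, with the same coins, is identical.

### A.2 Proof of Theorem 6.1

Take $\delta\le\epsilon$ and $c=\delta/(12n)$. Write $g(s)=\mathbb E(s-\omega)^+$ for a finitely supported random variable $\omega\in[0,1]$. Its distribution function on $[0,1)$ is the right derivative of $g$.

In each round draw an independent copy $\omega_t$, and let the competing bid on every item be $\omega_t/r$. The set $B$ consists of $\bot$ and the possible competing bids, and the learner wins ties. Her valuation is $v_S$ for a uniformly random $S$.

Since $v_S(W)\le\min\{1,|W|/r\}$, we have $sv_S(W)-\omega|W|/r\le(s-\omega)^+$. Hence $U(s)\le Tg(s)$. Conversely, place on each item of $S$ the largest available bid not exceeding $s/r$. This wins $S$ exactly when $\omega_t\le s$, so $U(s)\ge T(g(s)-\delta s)$.

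For every $y\ge0$ and $\omega\in[0,1]$,
$$1-e^{-y}-\omega y\ \le\ 1-\omega+\omega\ln\omega\ =\ \int_0^1\frac{(s-\omega)^+}s\,ds .$$
So in any round with $v_S(W_t)=v_0(W_t)$, the learner's utility is at most the right side evaluated at $\omega_t$. The mean of that quantity is $\int_0^1g(s)\,ds/s$. In any other round her utility is at most $1$.

Each round is one value query. The probability that the two valuations ever differ on a won bundle is therefore at most $Te^{-\delta r/6}\le e^{-\delta r/12}$, which is at most $\epsilon$ for large $r$. The claimed bound thus holds on average over $S$, and hence for some $S$. ∎

### A.3 Proof of Proposition 6.2

Two items are offered at posted prices $0$ and $\Delta=1/(32\sqrt T)$. Each singleton is worth $1/2$, and the pair is worth $1/2+\xi$, where $\xi\in\{0,4\Delta\}$. The feedback is Bernoulli. Then $U(s)/T=s/2+(s\xi-\Delta)^+$. Hence $\Phi/T=1/2$ when $\xi=0$, and $\Phi/T=1/2+(3-\ln4)\Delta\ge1/2+1.6\Delta$ otherwise.

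Let $q_0$ and $q_1$ be the expected fractions of rounds in which the learner buys both items in the two cases. Every other action earns at most $1/2$. So her regrets are at least $q_0\Delta T$ and $(1.6-3q_1)\Delta T$ respectively.

The KL divergence between the two laws of her observations is at most $4(4\Delta)^2T=1/16$. By Pinsker's inequality, $q_1\le q_0+0.18$. One of the two regrets is therefore at least $\Delta T/4=\sqrt T/128$. ∎

### A.4 Proof of Theorem 6.3

*Part (a).* Each bidder simulates CASCADE for $T$ rounds against independent samples from $\sigma$, using one value query per round. She outputs her bid vector from a uniformly random round.

Her expected utility against $\sigma$ is at least $\Phi_i/T-30m^{5/2}\sqrt{\ln N/T}$. Inequality (4) holds with the revenues of the sampled profiles, because Definition 5.1 applies to every profile. By Example 5.3,
$$\sum_i\Phi_i/T\ge\tfrac12\mathrm{OPT}-\mathrm{Rev}(\sigma)-mh.$$
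The bidders' utilities under $\sigma$ sum to $\mathrm{SW}(\sigma)-\mathrm{Rev}(\sigma)$. Subtracting proves the claim.

*Part (b).* Take $\delta=\epsilon/4$ and $c=\delta/(18n)$. Choose any integer $J\ge6m/\epsilon$, and let $h=1/(2rJ)$. Let $(S_1,\dots,S_n)$ be a uniformly random partition of the items into sets of size $r$, and let $v_i=v_{S_i}$. Then $\mathrm{OPT}\ge n(1-\delta)$.

The distribution $\sigma$ does not depend on this partition. It is generated as follows.

1. Draw a price $\tau$ uniformly from $\{h,2h,\dots,Jh\}$.
2. Independently, with probability $\alpha$, deal the items at random to all $n$ bidders, $r$ each. Otherwise deal them at random to a random half of the bidders, $2r$ each.
3. Every bidder bids $\tau+h$ on the items dealt to her, and $\tau$ on all other items.

Choose $\alpha\in[0,1]$ so that
$$\alpha(1-e^{-1})+(1-\alpha)\frac{1-e^{-2}}2=\frac12+\frac\epsilon2 .$$

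*Welfare and utility under $\sigma$.* Given its size, each bidder's bundle is uniformly random. By Lemma A.1 and symmetry, for every realization of $S_i$ her expected value lies between $\frac12+\frac\epsilon2$ and $\frac12+\frac\epsilon2+e^{-\delta r/6}$. For large $r$ this gives $\mathrm{SW}(\sigma)\le(\frac12+\epsilon)\mathrm{OPT}$.

Her expected payment is $r(\mathbb E\tau+h)=\frac14+\frac3{4J}$. Her utility under $\sigma$ is therefore at least $\frac14+\frac{3\epsilon}8$.

*Deviations.* Consider a bid vector $b$. Treat $\bot$ as the bid $0$, since neither can win, and order the items so that $b_1\ge\dots\ge b_m$. Suppose that $v_i$ agrees with $v_0$ on the $m$ prefixes of this order.

The highest competing bid on each item is $\tau$ or $\tau+h$. So the won set is contained in the prefix $\{j:b_j\ge\tau\}$, and it contains $\{j:b_j>\tau+h\}$. Put $w_j=e^{-(j-1)/r}-e^{-j/r}$. The expected value of the deviation is at most $\sum_jw_j\Pr[b_j\ge\tau]$. Its expected payment is at least $\sum_jb_j\Pr[b_j\ge\tau]-2m/J$.

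Since $\Pr[b_j\ge\tau]\le2rb_j$, each item satisfies $(w_j-b_j)\Pr[b_j\ge\tau]\le rw_j^2/2$. The utility of the deviation is thus at most
$$\frac r2\sum_{j\ge1}w_j^2+\frac{2m}J\ =\ \frac r2\tanh\frac1{2r}+\frac{2m}J\ \le\ \frac14+\frac\epsilon3 .$$
This is less than her utility under $\sigma$.

Finally, apply the consequence of Lemma A.1 to the algorithm's queries together with the $m$ prefixes of its output. The algorithm finds a profitable deviation with probability at most
$$(e^{cm}+m)\,e^{-\delta r/6}=(e^{cm}+m)\,e^{-3cm},$$
which is at most $e^{-cm}$ for large $m$. ∎
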